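\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[LDP for multidimensional linear mod 1 transformations]{Large deviation principle for multidimensional linear mod 1 transformations and typical piecewise expanding maps}
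\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map $x\mapsto Ax+\alpha$ (mod $\Z^d$) of the unit cube in any dimension. For every real matrix $A$ with $\|A^{-1}\|<1/2$ and all $\alpha$ outside a set of Hausdorff dimension at most $d-1$, we prove the level-2 large deviation principle, the density of periodic measures, and the uniqueness of the equilibrium state for every H\"older potential. The same holds for strongly transitive piecewise expanding maps whose discontinuities are in typical position. Exceptional parameters occur already for $d=2$. The main tool is a gap between the pressure of the boundary and the total pressure which is uniform over all potentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Borel self-map of a compact metric space $X$. We write $\cM(X)$ for the space of Borel probability measures with the weak${}^*$ topology, and $\cM_T(X)\supset\cM_T^e(X)\supset\cM_T^p(X)$ for the invariant measures, the ergodic ones, and those equidistributed on a periodic orbit. Put $\delta_n^T(x)=\frac1n\sum_{j<n}\delta_{T^jx}$. The \emph{(level-2) large deviation principle} holds with a reference measure $m$ and a lower semicontinuous rate function $\cJ\colon\cM(X)\to[0,\infty]$ if, for every Borel set $\cU\subset\cM(X)$,
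\[
-\inf_{\operatorname{int}\cU}\cJ\le\liminf_{n\to\infty}\frac1n\log m(\delta_n^T\in\cU)
\le\limsup_{n\to\infty}\frac1n\log m(\delta_n^T\in\cU)\le-\inf_{\operatorname{cl}\cU}\cJ .
\]

Fix a norm on $\R^d$, a number $\lambda>1$ and a finite set $\cA$. By \emph{branches} we mean homeomorphisms $f_a$ of $\R^d$, $a\in\cA$, with $|f_ax-f_ay|\ge\lambda|x-y|$. Let $X\subset\R^d$ be a non-empty compact set equal to the closure of its interior. We call $T\colon X\to X$ a \emph{piecewise expanding map} with \emph{singular set} $S$ if
\begin{itemize}
\item $X$ is a disjoint union of Borel sets $X_a$, possibly empty, and $T=f_a$ on $X_a$;
\item $S$ is compact and Lebesgue null, and $\partial X_a\subset S\cup f_a^{-1}S$ for every $a$.
\end{itemize}
Put $Z_a=\operatorname{int}X_a$, and $Z_w=\bigcap_{j<n}T^{-j}Z_{w_j}$ for $w=w_0\cdots w_{n-1}$. A \emph{potential} is a bounded Borel function which is uniformly continuous on each $Z_a$. It is called \emph{H\"older} if it is H\"older continuous on each $Z_a$. With $S_n\phi$ denoting the Birkhoff sum, the pressure and the boundary pressure are
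\[
P(\phi)=\sup_{\mu\in\cM_T(X)}\Big(h_\mu(T)+\int\phi\,d\mu\Big),\qquad
P(\partial,\phi)=\limsup_{n\to\infty}\frac1n\log\sum_w\sup_{Z_w}e^{S_n\phi}.
\]
The sum runs over those $w\in\cA^n$ for which $\operatorname{cl}Z_w$ meets $\bigcup_a\partial X_a$.

In dimension one, Pfister and Sullivan \cite{PS} proved the large deviation principle for $\beta$-transformations. Chung and Yamamoto \cite{CY} proved it for $x\mapsto\beta x+\alpha$ (mod 1) with $\beta>2$, and reduced it for more general interval maps to the density of periodic measures, a property studied by Hofbauer and Raith \cite{HR}. Shinoda and Yamamoto \cite{SY} treated generalized $(\alpha,\beta)$-transformations. The proofs in \cite{CY,SY} use Hofbauer's Markov diagram, which represents all ergodic measures of positive entropy because the boundary is a finite set.

For $d\ge2$ the boundary has positive entropy, and the known arguments only represent measures whose entropy exceeds it \cite{B1}. This does not suffice for a level-2 principle, which involves every invariant measure. Likewise, the thermodynamic formalism of Buzzi, Paccaut, Schmitt, Maume-Deschamps and Sarig \cite{BPS,BM,BS} \emph{assumes} that
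\begin{equation}\label{small}
P(\partial,\phi)<P(\phi).
\end{equation}
For the geometric potential there are results on generic maps \cite{Co} and large deviation estimates near the mean \cite{AV}. We know of no earlier result which gives \eqref{small} for potentials of arbitrary size, the full large deviation principle, or the density of periodic measures, for typical maps in dimension $d\ge2$.

We prove all three. The model case is the \emph{linear mod 1 transformation}
\[
T_{\alpha,A}(x)=Ax+\alpha\ (\mathrm{mod}\ \Z^d)\in[0,1)^d,\qquad x\in X=[0,1]^d .
\]
For these maps we use the maximum norm, so that $\|A^{-1}\|<1/2$ corresponds to the condition $\beta>2$.

\begin{maintheorem}\label{A}
Let $A$ be an invertible real $d\times d$ matrix with $\|A^{-1}\|<1/2$. For all $\alpha\in\R^d$ outside a set of Hausdorff dimension at most $d-1$, the map $T=T_{\alpha,A}$ has the following properties.
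\begin{enumerate}
\item The large deviation principle holds with Lebesgue measure, and with the unique measure of maximal entropy. The rate function is
\begin{equation}\label{rateA}
\cJ(\mu)=\begin{cases}\log|\det A|-h_\mu(T)&(\mu\in\cM_T(X)),\\ \infty&(\text{otherwise}).\end{cases}
\end{equation}
\item $\cM_T^p(X)$ is dense in $\cM_T(X)$.
\item Every H\"older potential has a unique equilibrium state, and the large deviation principle holds with it. For H\"older $\phi,\psi$, the function $t\mapsto P(\phi+t\psi)$ is real analytic on $\R$.
\end{enumerate}
\end{maintheorem}

We call $T$ \emph{strongly transitive} if
\begin{equation}\label{st}
\text{for each non-empty open $U\subset X$ there is $\tau$ such that $\textstyle\bigcup_{n\le\tau}T^nU$ is dense in $X$.}
\end{equation}
This is implied by the covering condition used in \cite{CY}. Theorem \ref{A} follows from the next result, in which the branches are arbitrary and only the position of the discontinuities is required to be typical.

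\begin{maintheorem}\label{B}
Fix branches $(f_a)_{a\in\cA}$ and a compact set $S\subset\R^d$ of upper box dimension $s<d$. There is $E\subset\R^d$ with $\dim_HE\le s$ such that, if $v\notin E$, every piecewise expanding map $T$ with these branches and with singular set $S+v$ satisfies:
\begin{enumerate}
\item There is $\epsilon>0$ such that $P(\partial,\phi)\le P(\phi)-\epsilon$ for all potentials $\phi$.
\item $\cM_T^p(X)$ is dense in $\cM_T^e(X)$.
\end{enumerate}
If $T$ is also strongly transitive, then:
\begin{enumerate}\setcounter{enumi}{2}
\item Every H\"older potential $\phi$ has a unique equilibrium state $\mu_\phi$. It has exponential decay of correlations for H\"older observables, up to a finite period. For H\"older $\psi$, the function $t\mapsto P(\phi+t\psi)$ is real analytic on $\R$.
\item The large deviation principle holds with $\mu_\phi$ and
\[
\cJ(\mu)=\begin{cases}P(\phi)-h_\mu(T)-\int\phi\,d\mu&(\mu\in\cM_T(X)),\\ \infty&(\text{otherwise}).\end{cases}
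\]
If the branches are diffeomorphisms with locally H\"older derivatives, it also holds with normalized Lebesgue measure, where $\phi=-\log|\det DT|$ and $P(\phi)=0$.
\item $\cM_T^p(X)$ is dense in $\cM_T(X)$.
\end{enumerate}
For Lebesgue almost every $v$, one can take $\epsilon=(d-s)\log\lambda$ in (1).
\end{maintheorem}

\begin{rem}
Parameters have to be excluded in Theorem \ref{A}, in contrast with \cite{CY}. Example \ref{counter} gives maps $T_{0,A}$ with $d=2$ and $\|A^{-1}\|<1/2$ for which each of (1), (2) and (3) fails. We do not decide whether these maps satisfy a large deviation principle with some other rate function.
\end{rem}

The idea is that a given orbit segment of length $n$ starts exponentially close to $S+v$ only for an exponentially small set of $v$. Averaging over $v$ therefore gives a pressure gap whose size does not depend on the potential. Because of this uniformity, countably many potentials on the full shift control all potentials on all subshifts. In particular they control the coding space of $T$, however it depends on $v$. The averaging is of the kind used in Marstrand's slicing theorem \cite{Ma}. The closest one-dimensional results are those of Schmeling \cite{Sc} and Faller and Pfister \cite{FP} on the orbit of an endpoint for typical parameters.

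In \S2 we derive consequences of a uniform gap. In \S3 we show that such a gap is typical and prove Theorems \ref{A} and \ref{B}. In \S4 we treat dilations of the matrix, the counterexample, and Lozi maps.

\section{Preliminaries}

\subsection{Symbolic dynamics}

Let $\N=\{0,1,\dots\}$, and let $\Sigma\subset\cA^\N$ be a subshift with shift map $\sigma$. Its language $\cL=\cL(\Sigma)$ includes the empty word, and $[w]$ denotes the cylinder of $w$ in $\Sigma$. For $\phi\in C(\Sigma)$ and $\cD\subset\cL$ we put $\phi(w)=\sup_{[w]}S_{|w|}\phi$, $\cD_n=\cD\cap\cA^n$, and
\[
\Lambda_n(\cD,\phi)=\sum_{w\in\cD_n}e^{\phi(w)},\qquad
P(\cD,\phi)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(\cD,\phi).
\]
The variational principle says that $P_\Sigma(\phi):=P(\cL,\phi)$ is the maximum of $h(\mu)+\int\phi\,d\mu$ over $\cM_\sigma(\Sigma)$. The entropy $h$ is affine and upper semicontinuous, so
\begin{equation}\label{dual}
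h(\mu)=\inf_{\phi\in C(\Sigma)}\Big(P_\Sigma(\phi)-\int\phi\,d\mu\Big);
\end{equation}
see \cite[Theorems 9.10 and 9.12]{W}. If $\phi$ is H\"older, the oscillation of $S_{|w|}\phi$ on $[w]$ is bounded independently of $w$ (\emph{bounded distortion}). We write $P_*$ for the pressure of the full shift.

\begin{defi}
A set $\cB$ of words \emph{has gap $\epsilon>0$} if, on the full shift, $P(\cB,\phi)\le P_*(\phi)-\epsilon$ for every $\phi\in C(\cA^\N)$.
\end{defi}

\begin{lem}\label{gap}
Suppose that $\cB$ has gap $\epsilon$.
\begin{enumerate}
\item For every subshift $\Sigma$ and every $\phi\in C(\Sigma)$, we have $P(\cB\cap\cL(\Sigma),\phi)\le P_\Sigma(\phi)-\epsilon$.
\item Let $\mu$ be any ergodic measure on $\cA^\Z$. For $\mu$-almost every $\omega$ and all large $n$, none of the words $\omega_{[0,n)}$, $\omega_{[-n,0)}$, $\omega_{[-n,n]}$ belongs to $\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
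(1) Extend $\phi$ continuously to $\cA^\N$ and put $\phi_N=\phi-N\dist(\cdot,\Sigma)$. Since $\phi_N=\phi$ on $\Sigma$,
\[
P(\cB\cap\cL(\Sigma),\phi)\le P(\cB,\phi_N)\le P_*(\phi_N)-\epsilon .
\]
An equilibrium state $\mu_N$ of $\phi_N$ satisfies $\int\dist(\cdot,\Sigma)\,d\mu_N=O(1/N)$, so every limit of $(\mu_N)$ is carried by $\Sigma$. Upper semicontinuity of entropy gives $\limsup_NP_*(\phi_N)\le P_\Sigma(\phi)$.

(2) By \eqref{dual}, there is $\phi\in C(\cA^\N)$ with $P_*(\phi)<h(\mu)+\int\phi\,d\mu+\epsilon/5$. Call $w\in\cA^n$ \emph{typical} if
\[
\mu[w]\le e^{-n(h(\mu)-\epsilon/5)}\quad\text{and}\quad\phi(w)\ge n\Big(\int\phi\,d\mu-\epsilon/5\Big).
\]
For such $w$ we have $\mu[w]\le e^{\phi(w)-n(P_*(\phi)-3\epsilon/5)}$. For large $n$ we also have $\Lambda_n(\cB,\phi)\le e^{n(P_*(\phi)-4\epsilon/5)}$. Hence the typical words in $\cB_n$ have total measure at most $e^{-n\epsilon/5}$.

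By the theorems of Birkhoff and Shannon--McMillan--Breiman (see \cite{Li} for two-sided windows), the three words in the statement are almost surely typical for large $n$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

We use the following two published results.

\begin{lem}[{Climenhaga \cite[Theorem 1.1]{Cl}}]\label{clim}
Let $\phi$ be a H\"older function on a subshift $\Sigma$, and let $\cG\subset\cL$ satisfy:
\begin{itemize}
\item[(I)] There is $\tau$ such that for all $v,w\in\cG$ there is $u\in\cL$ with $|u|\le\tau$ and $v'uw'\in\cG$ whenever $v'\in\cG$ is a suffix of $v$ and $w'\in\cG$ is a prefix of $w$.
\item[(II)] There are $\cC^p,\cC^s\subset\cL$ with $P\big(\cC^p\cup\cC^s\cup(\cL\setminus\cC^p\cG\cC^s),\phi\big)<P_\Sigma(\phi)$.
\item[(III)] There is $M$ such that $v,uvw\in\cG$ whenever $|v|\ge M$, $uvw\in\cL$ and $uv,vw\in\cG$.
\end{itemize}
Then $\phi$ has a unique equilibrium state $\mu_\phi$, and there is $C$ such that
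\begin{equation}\label{gibbs}
\begin{aligned}
\mu_\phi[w]&\le Ce^{\phi(w)-|w|P_\Sigma(\phi)}&&(w\in\cL),\\
\mu_\phi[w]&\ge C^{-1}e^{\phi(w)-|w|P_\Sigma(\phi)}&&(w\in\cG).
\end{aligned}
\end{equation}
Up to a finite period, $\mu_\phi$ has exponential decay of correlations for H\"older observables. For H\"older $\psi$, the function $t\mapsto P_\Sigma(\phi+t\psi)$ is real analytic near $0$.
\end{lem}

\begin{lem}[{Kifer \cite{Ki}; Comman and Rivera-Letelier \cite[Theorem C]{CR}}]\label{kifer}
Suppose that every H\"older function on a subshift $\Sigma$ has a unique equilibrium state. Let $\phi$ be H\"older, and let $m\in\cM(\Sigma)$ satisfy
\begin{equation}\label{free}
\lim_{n\to\infty}\frac1n\log\int e^{S_n\psi}\,dm=P_\Sigma(\phi+\psi)-P_\Sigma(\phi)
\end{equation}
for all H\"older $\psi$. Then $(\Sigma,\sigma)$ satisfies the large deviation principle with $m$. The rate function is $P_\Sigma(\phi)-h(\mu)-\int\phi\,d\mu$ on $\cM_\sigma(\Sigma)$, and $\infty$ elsewhere.
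\end{lem}

\subsection{Coding space and follower sets}\label{coding}

Let $T$ be a piecewise expanding map with singular set $S$. For $w\in\cA^n$ put $f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0}$ and $g_w=f_w^{-1}$. Choose a closed ball $K\supset X$ centered at $0$, so large that $g_aK\subset K$ for all $a$. Then $Z_w$ is an open subset of $g_wK$. The map
\[
\pi\colon\cA^\N\to K,\qquad\pi(\omega)=\lim_{n\to\infty}g_{\omega_{[0,n)}}(0),
\]
is H\"older, and $\pi(\sigma\omega)=f_{\omega_0}(\pi\omega)$. The itinerary map $\iota\colon X\to\cA^\N$, defined by $T^jx\in X_{\iota(x)_j}$, satisfies $\pi\circ\iota=\mathrm{id}$.

Let $X_T=\bigcap_nT^{-n}\bigcup_aZ_a$. Its complement in $X$ is covered by countably many images of the nowhere dense set $S$ under homeomorphisms of $\R^d$, so $X_T$ is dense in $X$. The \emph{coding space} is $\Sigma=\operatorname{cl}\iota(X_T)$. A non-empty word $w$ is in its language $\cL$ exactly when $Z_w\ne\emptyset$. Moreover $\pi\omega\in\operatorname{cl}Z_{\omega_0}$ for $\omega\in\Sigma$. A potential $\phi$ induces a continuous function on $\Sigma$, again denoted by $\phi$, which is H\"older if the potential is.

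We define
\[
\cB(S)=\{w:\dist(g_w(0),S)\le|w|\lambda^{-|w|}\}.
\]
This set depends only on $S$ and the branches. Since $g_w$ contracts by the factor $\lambda^{-|w|}$,
\begin{equation}\label{far}
\dist(g_wK,S)>\lambda^{-|w|}\quad\text{for all sufficiently long }w\notin\cB(S).
\end{equation}
\emph{In the rest of this section we assume that $\cB(S)$ has gap $\epsilon$.}

\begin{lem}\label{meas}
The map $\pi_*\colon\cM_\sigma(\Sigma)\to\cM_T(X)$ is a homeomorphism which preserves entropy, ergodicity and integrals of potentials. In particular $P(\phi)=P_\Sigma(\phi)$. Moreover, $\cM_T^p(X)$ is dense in $\cM_T^e(X)$.
\end{lem}

\begin{proof}
Let $\mu$ be an ergodic measure on $\cA^\N$. Pass to its two-sided extension and put $x_i=\pi(\omega_i\omega_{i+1}\cdots)$. Apply Lemma \ref{gap}(2) and \eqref{far}. The words $\omega_{[0,n)}$ give $x_0\notin S$ almost surely, and hence $x_i\notin S$ for all $i$. The words $\omega_{[-n,0)}$ then give
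\begin{equation}\label{slow}
r(\omega):=\inf_{n\ge0}\lambda^n\dist(x_{-n},S)>0\quad\text{almost surely}.
\end{equation}

By ergodic decomposition, every invariant measure on $\cA^\N$ vanishes on $\pi^{-1}S$. Applying this to $\iota_*\nu$, where $\nu\in\cM_T(X)$, we get $\nu(S)=0$. Since $X_a\setminus Z_a\subset S\cup T^{-1}S$, it follows that $\nu(X_T)=1$. Conversely, if $\omega\in\Sigma$ and $\pi\sigma^j\omega\notin S$ for all $j$, then $\pi\sigma^j\omega\in Z_{\omega_j}$ for all $j$. So every measure in $\cM_\sigma(\Sigma)$ is carried by $\iota(X_T)$, where $\pi$ is a Borel conjugacy onto $X_T$. As $\pi_*$ is continuous and $\cM_\sigma(\Sigma)$ is compact, the first assertion follows.

The last assertion follows from \eqref{slow} by the usual closing argument (cf.\ \cite{Ka}). Let $\mu\in\cM_\sigma^e(\Sigma)$ and take a $\mu$-typical two-sided sequence $\omega$. Let $B_0$ be the closed ball of radius $r(\omega)/2$ about $x_0$, and put $B_j=g_{\omega_{[-j,0)}}B_0$. Each $B_j$ is connected, contains $x_{-j}$ and misses $S$. For $j\ge1$ we have $f_{\omega_{-j}}B_j=B_{j-1}$, so $B_j$ misses $\partial X_{\omega_{-j}}$ and lies in $Z_{\omega_{-j}}$.

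By recurrence, $B_n\subset B_0$ for infinitely many $n$. For these $n$, the contraction $g_{\omega_{[-n,0)}}$ has a fixed point in $B_0$. It is a periodic point of $T$ whose itinerary repeats $\omega_{[-n,0)}$. By Birkhoff's theorem for $\sigma^{-1}$, the corresponding periodic measures converge to $\pi_*\mu$.
\end{proof}

The \emph{follower set} of a word $w$ is $F(w)=\{u:wu\in\cL\}$. It is non-empty exactly when $w\in\cL$. We have
\begin{equation}\label{foll}
F(vw)\subset F(w),\qquad F(v)=F(v')\ \Longrightarrow\ F(vw)=F(v'w).
\end{equation}
Following Buzzi \cite{B2}, we call $aw\in\cL$, with $a\in\cA$, a \emph{constraint} if $F(aw)\neq F(w)$. Let $\cC$ be the set of constraints.

\begin{lem}\label{bdry}
For every $\phi\in C(\Sigma)$ we have $P(\cC,\phi)\le P_\Sigma(\phi)-\epsilon$. For every potential $\phi$ we have $P(\partial,\phi)\le P(\phi)-\epsilon$.
\end{lem}

\begin{proof}
Let $aw\in\cL$ be long, and suppose that neither $aw$ nor $w$ belongs to $\cB(S)$. By \eqref{far}, the connected compact set $g_{aw}K$ misses $S\cup f_a^{-1}S\supset\partial X_a$. It contains $Z_{aw}$, so it lies in $Z_a$. Therefore $\operatorname{cl}Z_{aw}$ meets no $\partial X_b$. Also $Z_{awu}=g_aZ_{wu}$ for all $u$, so $aw\notin\cC$.

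Thus each long word counted by either pressure belongs to $\cB(S)$, or does so after its first letter is deleted. Since $\phi(aw)\le\phi(w)+\|\phi\|_\infty$, Lemma \ref{gap}(1) gives both estimates.
\end{proof}

The next construction adapts the treatment of shifts of quasi-finite type in \cite{Cl}.

\begin{lem}\label{good}
Let $T$ be strongly transitive. Given finitely many H\"older functions on $\Sigma$, there is $\cG\subset\cL$ which satisfies (I)--(III) and $P(\cG,\phi)=P_\Sigma(\phi)$ for each of these functions $\phi$. Moreover, there is $L$ such that $F(w)=F(w^{(L)})$ for all $w\in\cG$, where $w^{(L)}$ is the suffix of $w$ of length $L$.
\end{lem}

\begin{proof}
For each given $\phi$ put
\[
W(\cD)=\sum_{w\in\cD\cap\cL}e^{\phi(w)-|w|(P_\Sigma(\phi)-\epsilon/2)} .
\]
Then $W(\cD\cD')\le W(\cD)W(\cD')$. By Lemma \ref{bdry}, we can choose $L\ge1$ so that the set $\cC_{>L}$ of constraints longer than $L$ satisfies $W(\cC_{>L})<1$ for each $\phi$.

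Apply \eqref{st} to the finitely many open sets $f_yZ_y$, $y\in\cL_L$. The points whose orbit leaves $\bigcup_aZ_a$ within a given finite time contribute only a nowhere dense set to the union in \eqref{st}. So there is $\tau$ such that
\begin{equation}\label{conn}
\text{for all $y\in\cL_L$ and $z\in\cL$ there is $u$ with $|u|\le\tau$ and $yuz\in\cL$.}
\end{equation}

Call $z\in\cL$ \emph{clear} if $F(yz)=F(z)$ whenever $yz\in\cL$ and $|y|\le L+\tau$. Let $\cU$ be the set of words in $\cL$ which are not clear. If $z\in\cU$, then $yz\in\cC$ for some $y$ with $|y|\le L+\tau$. By bounded distortion, $P(\cU,\phi)\le P_\Sigma(\phi)-\epsilon$. Choose $M\ge L$ with $W(\cU_M)<1$ for each $\phi$, and set
\[
\cG=\{w\in\cL:\ |w|\ge M,\ w_{[0,M)}\text{ is clear},\ F(w)=F(w^{(L)})\}.
\]

(I) Let $v,w\in\cG$ and $z=w_{[0,M)}$. Choose $u$ by \eqref{conn} with $v^{(L)}uz\in\cL$. Since $z$ is clear, \eqref{foll} gives
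\[
F(vuw)=F(v^{(L)}uw)=F(w)=F(w^{(L)}).
\]
Hence $vuw\in\cG$. The choice of $u$ depends only on $v^{(L)}$ and $z$, so it also serves for $v'$ and $w'$.

(III) Let $|v|\ge M$ and $uv,vw\in\cG$. We have $F(uv)\subset F(v)\subset F(v^{(L)})=F(uv)$, so these sets coincide, and $F(uvw)=F(vw)$. The prefixes of length $M$ of $v$ and $uvw$ are those of $vw$ and $uv$, respectively. Thus $v,uvw\in\cG$.

(II) Let $\cC^p$ and $\cC^s$ consist of the words in $\cL$ which are concatenations, possibly empty, of elements of $\cU_M$ and of $\cC_{>L}$, respectively. Summing geometric series shows that $W(\cC^p)$ and $W(\cC^s)$ are finite.

From a word in $\cL$, remove suffixes in $\cC_{>L}$ for as long as possible, and then prefixes in $\cU_M$ for as long as possible. What remains has no suffix in $\cC_{>L}$, so it belongs to $\cG$ or is shorter than $M$. Therefore
\[
\cL\subset\cC^p\cG\cC^s\cup\bigcup_{j<M}\cC^p\cL_j\cC^s .
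\]
The set in (II) consequently has finite $W$, and so has pressure at most $P_\Sigma(\phi)-\epsilon/2$. The same inclusion gives $P_\Sigma(\phi)\le\max\{P(\cG,\phi),P_\Sigma(\phi)-\epsilon/2\}$, whence $P(\cG,\phi)=P_\Sigma(\phi)$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

We begin with the symbolic statement behind both theorems. In applications, $V(w)$ is the set of parameters for which $w$ comes close to the singular set.

\begin{maintheorem}\label{C}
Let $0<\rho<1$ and $s\ge0$. Assign a set $V(w)\subset\R^p$ to each word $w$ over $\cA$. Suppose that each $V(w)$, $w\in\cA^n$, meets at most $N_n$ cubes of the grid of mesh $\rho^n$, where $\limsup_n\frac1n\log N_n\le s|\log\rho|$. Put $\cB_v=\{w:v\in V(w)\}$. Then, for every $\epsilon>0$,
\[
\dim_H\{v:\cB_v\text{ does not have gap }\epsilon\}\le s+\frac{\epsilon}{|\log\rho|}.
\]
In particular, $\cB_v$ has a positive gap for all $v$ outside a set of Hausdorff dimension at most $s$.
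\end{maintheorem}

\begin{proof}
Fix $\phi\in C(\cA^\N)$ and put $\Lambda_n=\sum_{w\in\cA^n}e^{\phi(w)}$. For a cube $Q$ of the grid of mesh $\rho^n$, let $\Lambda_n(Q)$ be the part of this sum over the words with $V(w)\cap Q\neq\emptyset$. By assumption,
\[
\sum_Q\Lambda_n(Q)\le N_n\Lambda_n .
\]
Call $Q$ \emph{heavy} if $\Lambda_n(Q)>e^{-\epsilon n}\Lambda_n$. There are at most $N_ne^{\epsilon n}$ heavy cubes of mesh $\rho^n$.

Let $E(\phi)$ be the set of points which lie in a heavy cube for infinitely many $n$. The series $\sum_nN_ne^{\epsilon n}\rho^{nt}$ converges for $t>s+\epsilon/|\log\rho|$. Hence $\dim_HE(\phi)\le s+\epsilon/|\log\rho|$. If $v\notin E(\phi)$, then $\Lambda_n(\cB_v,\phi)\le e^{-\epsilon n}\Lambda_n$ for large $n$, so
\[
P(\cB_v,\phi)\le P_*(\phi)-\epsilon .
\]

Now remove the sets $E(\phi)$ for $\phi$ in a countable dense subset of $C(\cA^\N)$. Replacing $\phi$ by $\phi'$ changes each side of the last inequality by at most $\|\phi-\phi'\|_\infty$, and $\epsilon$ does not depend on $\phi$. So for the remaining $v$, the inequality holds for every continuous $\phi$. The last assertion follows by letting $\epsilon\to0$.
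\end{proof}

\begin{prop}\label{main}
Let $T$ be a piecewise expanding map with singular set $S$, and suppose that $\cB(S)$ has gap $\epsilon$. Then (1) and (2) of Theorem \ref{B} hold, with this $\epsilon$. If $T$ is strongly transitive, then (3)--(5) hold.
\end{prop}

\begin{proof}
Assertions (1) and (2) are contained in Lemmas \ref{bdry} and \ref{meas}. Assume \eqref{st}. By Lemmas \ref{good} and \ref{clim}, the conclusions of Lemma \ref{clim} hold for every H\"older function on $\Sigma$. Lemma \ref{meas} transfers them to $X$, which gives (3).

We prove (4) on $\Sigma$. The contraction principle for the continuous map $\pi_*\colon\cM(\Sigma)\to\cM(X)$ and Lemma \ref{meas} then give the statement on $X$, because the reference measures are carried by $X_T$. By Lemma \ref{kifer}, it is enough to verify \eqref{free}.

Let $\psi$ be H\"older, and take $\cG$ from Lemma \ref{good} for the pair $\phi$, $\phi+\psi$. Put $I_n=\int e^{S_n\psi}d\mu_\phi$. By \eqref{gibbs} and bounded distortion,
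\begin{equation}\label{sand}
C^{-1}\Lambda_n(\cG,\phi+\psi)\le e^{nP_\Sigma(\phi)}I_n\le C\Lambda_n(\cL,\phi+\psi).
\end{equation}
This gives the upper bound in \eqref{free}.

For the lower bound, fix $n$, let $N$ be large, and put $k=\lfloor N/(n+\tau)\rfloor$. Use (I) to join $k$ words of $\cG_n$ into one word of $\cG$. There are at most $(\tau+1)^k$ patterns for the lengths of the connecting words, and the joining is injective for each pattern. Keeping the pattern of largest weight, we find $N'\in[kn,N]$ with
\[
\Lambda_{N'}(\cG,\phi+\psi)\ge\big(c\,\Lambda_n(\cG,\phi+\psi)\big)^k,
\]
where $c>0$ is independent of $n$ and $N$. Since $|\log I_N-\log I_{N'}|\le(N-N')\|\psi\|_\infty$, \eqref{sand} yields
\[
\liminf_{N\to\infty}\frac1N\log I_N\ge\frac{\log\Lambda_n(\cG,\phi+\psi)}{n+\tau}-P_\Sigma(\phi)-O(1/n).
\]
Now \eqref{free} follows from $P(\cG,\phi+\psi)=P_\Sigma(\phi+\psi)$.

For Lebesgue measure, let $\phi=-\log|\det DT|$ and $D(w)=f_wZ_w\subset X$. The sets $X\setminus X_T$ and $\partial D(w)$ are null, being covered by countably many diffeomorphic images of $S$. By bounded distortion, $\Leb(Z_w)$ is uniformly comparable to $e^{\phi(w)}\Leb(D(w))$.

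If $w\in\cG$, then $F(w)=F(w^{(L)})$, so every $Z_u$ which meets $D(w^{(L)})$ also meets $D(w)$. Thus $D(w)$ is dense in $D(w^{(L)})$, and the two sets have the same measure. In particular $\Leb(D(w))$ is bounded below on $\cG$. Hence normalized Lebesgue measure satisfies \eqref{gibbs} with $0$ in place of $P_\Sigma(\phi)$. The argument above shows that the limit in \eqref{free} equals $P_\Sigma(\phi+\psi)$. Taking $\psi=0$ gives $P_\Sigma(\phi)=0$, which completes (4).

For (5), it suffices by (2) to show that ergodic measures are dense in $\cM_\sigma(\Sigma)$. Let $\mu$ be invariant, let $\psi_1,\dots,\psi_k$ be H\"older, and put $\Delta_i(\nu)=\int\psi_i\,d\nu-\int\psi_i\,d\mu$. For $R>0$, let $\nu$ maximize the upper semicontinuous function $h(\nu)-R\sum_i\Delta_i(\nu)^2$ on $\cM_\sigma(\Sigma)$. Differentiating along segments starting at $\nu$ shows that $\nu$ is an equilibrium state of $-2R\sum_i\Delta_i(\nu)\psi_i$. By uniqueness, $\nu$ is ergodic. Comparison with $\mu$ gives $\sum_i\Delta_i(\nu)^2\le R^{-1}\log\#\cA$, and $R$ is arbitrary.
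\end{proof}

\noindent\textbf{Proof of Theorem \ref{B}.}
For $w\in\cA^n$, let $V(w)$ be the closed $n\lambda^{-n}$-neighborhood of $g_w(0)-S$. Then $\cB_v=\cB(S+v)$. Uniformly in $w$, the set $V(w)$ meets at most $\lambda^{n(s+o(1))}$ cubes of mesh $\lambda^{-n}$. So Theorem \ref{C} applies with $\rho=1/\lambda$, and Proposition \ref{main} gives (1)--(5).

If $\epsilon<(d-s)\log\lambda$, the set of $v$ for which $\cB_v$ does not have gap $\epsilon$ has dimension less than $d$, and so is null. Letting $\epsilon$ increase to $(d-s)\log\lambda$ along a sequence proves the last statement. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{A}.}
Put $\lambda=\|A^{-1}\|^{-1}>2$ and $v=(A-I)^{-1}\alpha$. Translation by $v$ conjugates $T_{\alpha,A}$ to a piecewise expanding map of $[0,1]^d+v$. Its branches are $f_k(y)=Ay-k$, $k\in\Z^d$, and its singular set is $\partial[0,1]^d+v$. For $v$ in a bounded set, one finite family of branches suffices. Theorem \ref{B} therefore applies outside a countable union of sets of dimension at most $d-1$.

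It remains to check \eqref{st}. The image under $x\mapsto Ax+\alpha$ of an axis-parallel open cube of side $l$ contains such a cube of side $\lambda l$. The latter contains one of side $\min\{\lambda l/2,1\}$ inside a single cell $k+(0,1)^d$. Since $\lambda>2$, iteration shows that every non-empty open set has a subset which is mapped onto $(0,1)^d$ by a branch of an iterate of $T$.

Finally, $P(-\log|\det A|)=0$ gives $P(0)=\log|\det A|$. So both rate functions in (1) are equal to \eqref{rateA}. \qed

\section{Further applications}

Theorem \ref{C} also applies when the branches depend on the parameter.

\begin{lem}\label{an}
Let $\mathcal H$ be a compact family of holomorphic functions on a connected complex neighborhood of a compact interval $I$, with $0\notin\mathcal H$. Let $0<\theta<1$ and $C>0$. Suppose that each $V(w)$, $w\in\cA^n$, is covered by a bounded number of sets of the form $\{t\in I:|H(t)|\le Cn\theta^n\}$ with $H\in\mathcal H$. Then $\cB_t$ has a positive gap for all $t$ outside a set of Hausdorff dimension zero.
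\end{lem}

\begin{proof}
Given $H_0\in\mathcal H$, choose a thin rectangle around $I$ with no zero of $H_0$ on its boundary. By Rouch\'e's theorem, all $H$ near $H_0$ have the same number of zeros $z_i$ in the rectangle. The minimum modulus principle gives $|H(t)|\ge c\prod_i|t-z_i|$ on $I$, with $c>0$ uniform near $H_0$. By compactness, there are $N$ and $C'$ such that, for $H\in\mathcal H$ and small $\delta$, the set $\{t\in I:|H(t)|\le\delta\}$ is covered by $N$ intervals of length $C'\delta^{1/N}$. Apply Theorem \ref{C} with $\rho=\theta^{1/N}$ and $s=0$.
\end{proof}

\begin{ex}[Dilations]
Fix an invertible $A$ and a vector $\alpha$ such that no coordinate of $A^{-1}(k-\alpha)$ vanishes for any $k\in\Z^d$. \emph{Then the conclusions of Theorem \ref{A} hold for $T_{\alpha,\beta A}$, for all $\beta>2\|A^{-1}\|$ outside a set of Hausdorff dimension zero.}

Indeed, restrict $\beta$ to a compact interval, with a common finite digit set $\cA\subset\Z^d$ and a common $\lambda$. Here
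\[
\pi_\beta(\omega)=\sum_{j\ge0}(\beta A)^{-j-1}(\omega_j-\alpha).
\]
The functions $\beta\mapsto\pi_\beta(\omega)_i-c$, with $\omega\in\cA^\N$, $1\le i\le d$ and $c\in\{0,1\}$, form a compact family on $|\beta|>\|A^{-1}\|$. Each has a non-zero constant term or a non-zero coefficient of $\beta^{-1}$. Let $V(w)$ be the set of $\beta$ for which $w\in\cB(\partial[0,1]^d)$. Since $|g_w(0)-\pi_\beta(\omega)|\le C\lambda^{-|w|}$ for $\omega\in[w]$, Lemma \ref{an} applies. Proposition \ref{main} gives the claim.
\end{ex}

Some condition on $\alpha$ is needed, as the next example shows.

\begin{ex}[Two-dimensional $\beta$-transformations]\label{counter}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\beta>6$, so that $\|(\beta A)^{-1}\|<1/2$. \emph{For all such $\beta$ outside a set of Hausdorff dimension zero, each of the three conclusions of Theorem \ref{A} fails for $T=T_{0,\beta A}$.}

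Put $\gamma=(3+\sqrt5)/2$, and take non-zero linear forms $\ell_\pm$ with $\ell_\pm\circ A=\gamma^{\pm1}\ell_\pm$. We may assume that $\ell_+$ has positive coefficients. The form $\ell_-$ does not vanish on $\Z^2\setminus\{0\}$. Restrict $\beta$ to a compact interval $I$. The digits $k_j=\beta AT^jx-T^{j+1}x$ then lie in a fixed finite set $\cA$, and
\[
\ell_-(x)=\sum_{j\ge0}(\gamma/\beta)^{j+1}\ell_-(k_j),\qquad\gamma/\beta<1/2 .
\]
As functions of $\beta$, the series of this form with $k_0\neq0$ make up a compact family which does not contain $0$. For $w\in\cA^n$ with $w_0\ne0$, put
\[
V(w)=\Big\{\beta\in I:\Big|\sum_{j<n}(\gamma/\beta)^{j+1}\ell_-(w_j)\Big|\le n2^{-n}\Big\},
\]
and let $V(w)=\emptyset$ otherwise. By Lemma \ref{an}, we may assume that $\cB_\beta$ has a gap $\epsilon$. Take $\phi=-t\mathbf 1_{\{\omega_0\neq0\}}$, with $t$ so large that $P_*(\phi)<\epsilon/2$. Then $P(\cB_\beta,\phi)<-\epsilon/2$. So every long word $w\in\cB_\beta$ has at least $\epsilon|w|/(2t)$ non-zero digits.

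Suppose that the first $n$ digits of $x$ vanish. Then $(\beta A)^nx\in[0,1]^2$. Applying $\ell_+$, and using that $x$ has non-negative coordinates, we get
\begin{equation}\label{cone}
|x|\le C(\beta\gamma)^{-n},\qquad\text{and hence}\qquad|\ell_-(T^nx)|\le C\gamma^{-2n}.
\end{equation}
If $k_n\neq0$ and $n$ is large, it follows that $k_n\cdots k_{2n-1}\in\cB_\beta$. Choosing $\kappa\in(0,1)$ small enough to cover the remaining $n$ as well, we obtain:
\begin{itemize}
\item[$(*)$] if $0^nw$ occurs in a digit sequence, with $|w|=n$ and $w_0\ne0$, then $w$ has at least $\kappa n$ non-zero digits.
\end{itemize}
Read a digit sequence from the left, and cut it into single non-zero digits and blocks $0^nw$ as in $(*)$, until only zeros remain, if that ever happens. In each piece, the proportion of non-zero digits is at least $\kappa/2$.

A point with non-zero first digit has norm at least $1/(3\beta)$. Therefore
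\[
\int|x|\,d\mu\ge\frac{\kappa}{6\beta}\quad\text{for every ergodic }\mu\neq\delta_0 .
\]
Such measures exist, because the covering property in the proof of Theorem \ref{A} gives periodic points in $(0,1)^2$. For small $q>0$, the measure $(1-q)\delta_0+q\mu$ is then not a limit of ergodic measures, so (2) fails. Entropy is bounded by $\log\#\cA$, so $P(-t|x|)=0$ for all large $t$, while $P(-t|x|)>0$ for $t<0$. Thus (3) fails.

Finally, let $\eta>0$ be small, and suppose that $\delta_N^T(x)$ lies in the neighborhood $\cU=\{\mu:\int|x|\,d\mu<\eta/(3\beta)\}$ of $\delta_0$. Then at most $\eta N$ of the first $N$ digits are non-zero. So the pieces contained in $[0,N)$ have total length $i\le2\eta N/\kappa$. At position $i$ a run of $n\le\infty$ zeros begins, with $i+2n>N$. If $i+n<N$, then $(*)$, applied to the last $N-i-n$ digits, gives $N-i-n\le\eta N/\kappa$. In either case $n\ge N(1-3\eta/\kappa)$.

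By \eqref{cone}, $T^ix$ lies in a square of side $C(\beta\gamma)^{-N(1-3\eta/\kappa)}$. The map $T^i$ has at most $(\#\cA)^i$ branches, all of which expand area. Hence
\[
\limsup_{N\to\infty}\frac1N\log\Leb(\delta_N^T\in\cU)\le-2\log(\beta\gamma)+O(\eta).
\]
The rate function \eqref{rateA} would give the lower bound $-2\log\beta$. So (1) fails.
\end{ex}

The closing argument also works for hyperbolic maps.

\begin{ex}[Lozi maps]
Fix $b\neq0$ and consider $(x,y)\mapsto(1-a|x|+by,x)$. \emph{For all $a>1+|b|$ outside a set of Hausdorff dimension zero, every compactly supported ergodic measure of this map is a limit of periodic measures.}

For $\omega\in\{\pm1\}^\Z$ and complex $|a|>1+|b|$, the contraction mapping theorem in $\ell^\infty(\Z)$ gives a unique bounded solution $x_n=x_n(\omega,a)$ of
\[
x_n=\omega_n(1+bx_{n-1}-x_{n+1})/a .
\]
For real $a$, the bounded orbits are exactly the solutions with $\omega_nx_n\ge0$ for all $n$. The functions $x_0(\omega,\cdot)$ form a compact holomorphic family. None of them is zero, since $ax_0\to\omega_0$ as $a\to\infty$. For $a$ in a compact interval $I$, there are $C$ and $\theta<1$ such that $|x_0(\omega,a)-x_0(\omega',a)|\le C\theta^k$ whenever $\omega$ and $\omega'$ agree on $[-k,k]$.

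For a word $w$ of length $4n+1$, let $V(w)$ be the set of $a\in I$ such that $\min\{|x_n|,|x_{-n}|\}\le\theta^n$ for some $\omega$ with $\omega_{[-2n,2n]}=w$. For other lengths let $V(w)=\emptyset$. By Lemma \ref{an}, we may assume that $\cB_a$ has a positive gap.

Code the given measure by signs. By Lemma \ref{gap}(2), almost surely $|x_n|>\theta^{|n|}$ for large $|n|$. By recurrence, no $x_n$ vanishes, so $r(\omega):=\inf_n\theta^{-|n|}|x_n|>0$. Choose $r_0>0$ such that $\{r\ge r_0\}$ has positive measure, and $k$ with $C\theta^k<r_0$. For a typical $\omega$ in this set, there are arbitrarily large $n$ such that $r(\sigma^n\omega)\ge r_0$ and $\sigma^n\omega$ agrees with $\omega$ on $[-k,k]$.

The periodic sequence $\omega'$ which repeats $\omega_{[0,n)}$ then agrees with $\omega$ on $[-k,n+k]$. For $0\le i<n$,
\[
|x_i(\omega',a)-x_i(\omega,a)|\le C\theta^{k+\min\{i,n-i\}}<|x_i(\omega,a)| .
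\]
So $\omega'$ has the correct signs and defines a periodic orbit. As $n\to\infty$, the measures on these orbits converge to the given one.
\end{ex}

\end{document}
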